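\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,\mathrm{d}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{example}[equation]{Example}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Infinite geodesics in Carnot groups of arbitrary step]{Infinite geodesics of sub-Finsler distances in Carnot groups of arbitrary step}
\author{Claude}
\date{Autonomous unpublished manuscript}
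\subjclass[2020]{53C17, 22E25, 93B05}
\keywords{Carnot group, homogeneous distance, geodesics, controllability}

\begin{document}

\begin{abstract}
We characterise the Carnot groups in which, as in the Heisenberg groups, strict convexity of the horizontal norm forces every infinite geodesic to be a line. The characterisation holds in every step and is a controllability property of the group alone. For metabelian groups and for groups of step at most four it reduces to an explicit condition on brackets of length three. In these groups we also settle the question for each individual smooth norm. As an application, the theorem of Balogh and Calogero extends to all unitriangular groups and to all complex Carnot groups.
\end{abstract}
\maketitle

\section{Introduction}

Balogh, F\"assler and Sobrino \cite{BFS} showed that the rigidity of isometric embeddings into a Heisenberg group is governed by the \emph{geodesic linearity property} (GLP) of the target, that is, by the property that every infinite geodesic is a line. Balogh and Calogero \cite{BC} then proved that a homogeneous distance on $\mathbb H^n$ has the GLP exactly when the norm that it induces on the horizontal layer is strictly convex. Hakavuori \cite{Hak} extended their theorem to all Carnot groups of step $2$; the sub-Riemannian case goes back to Kishimoto \cite{Kis}.

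In higher step the statement can fail. Ardentov and Sachkov \cite{ArSa} found a non-linear infinite geodesic in the sub-Riemannian Engel group, and further ones are known in jet spaces \cite{BM} and in Engel-type groups \cite{Bra}. For general Carnot groups, Hakavuori and Le Donne \cite{HL} obtained restrictions on the blowdowns of infinite geodesics. To our knowledge, the theorem of \cite{BC} has not been proved for any group of step larger than $2$. The aim of this paper is to determine the groups for which it holds. We begin with some notation.

\medskip

Let $G$ be a Carnot group with neutral element $1$, Lie algebra $\g=V_1\oplus\dots\oplus V_s$ and dilations $\delta_r$, $r\ne0$. We write $e^U=\exp U$, denote by $\pi:G\to V_1$ the projection onto the abelianization, and fix an auxiliary Euclidean norm $|\cdot|$ on $V_1$. The group is \emph{metabelian} if $[\g,\g]$ is abelian, which is automatic for $s\le3$. The \emph{control} of a horizontal curve is its left-trivialised velocity $u(t)\in V_1$. We say that $u\in L^1([0,L],V_1)$ \emph{steers to} $g$ if it is the control of a curve from $1$ to $g$. A norm $N$ on $V_1$ defines the sub-Finsler distance
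\[
d_N(g,g')=\inf\Big\{\int N(u)\de t:\ u\text{ steers to }g^{-1}g'\Big\}.
\]
A \emph{geodesic} is an isometric embedding of an interval. It is a \emph{ray} if the interval is $[0,\infty)$, and \emph{infinite} if the interval is $\R$. \emph{Lines} and \emph{half-lines} are the curves $t\mapsto ge^{tv}$ with $v\in V_1$. The space $(G,d_N)$ is proper and geodesic, and its geodesics are horizontal with $N(u)=1$ almost everywhere.

A distance $d$ on $G$ is \emph{homogeneous} if it is left-invariant and $d(\delta_rg,\delta_rg')=r\,d(g,g')$ for $r>0$. By \cite[Section 2]{Hak}, the function $N(v)=d(1,e^v)$ is then a norm on $V_1$, the length distance induced by $d$ is $d_N$, and
\begin{equation}\label{sandwich}
N(\pi g)\le d(1,g)\le d_N(1,g).
\end{equation}
In particular every geodesic of $d$ is a geodesic of $d_N$. We call $N$ the norm \emph{associated} to $d$. Finally, for $X\in V_1$ we denote by $I=I(X)$ the ideal of $\g$ generated by $X$.

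\begin{definition}
A vector $X\in V_1\setminus\{0\}$ is \emph{flexible} if for every $g\in\exp I(X)$ and every $\eps>0$ there are $T\ge0$ and a control $u$ steering to $e^{TX}g$ such that
\[
\int\dist\big(u(t),\R_{\ge0}X\big)\de t<\eps .
\]
The group $G$ is \emph{flexible} if all non-zero vectors of $V_1$ are flexible.
\end{definition}

This notion depends only on the stratified algebra $\g$. Our main result reads as follows.

\begin{thm}\label{main}
For a Carnot group $G$ of any step the following are equivalent:
\begin{itemize}
\item[a.] $G$ is flexible;
\item[b.] for every homogeneous distance $d$, the space $(G,d)$ has the GLP if and only if the associated norm $N$ is strictly convex.
\end{itemize}
If these conditions hold and $N$ is strictly convex, then every geodesic ray of $(G,d)$ is a half-line.
\end{thm}

Flexibility can be tested with brackets. For $X\in V_1\setminus\{0\}$ and $j\ge0$ put $W_j=\ad_X^j(V_1)$, and consider the condition
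\begin{equation}
\sum_{i=1}^m[U_i,[U_i,X]]\in\big[X,[W_j,W_j]\big]\quad\text{for some $U_1,\dots,U_m$ spanning $W_j$.}\tag{$H_j$}
\end{equation}

\begin{thm}\label{brackets}
If $X$ satisfies $(H_j)$ for all $j\ge0$, then $X$ is flexible. If $X$ is flexible, then it satisfies $(H_0)$.
\end{thm}

For $j\ge1$ the sum in $(H_j)$ lies in $V_{2j+3}\cap[[\g,\g],[\g,\g]]$. Hence we obtain:

\begin{corollary}\label{explicit}
Let $G$ be metabelian or of step at most $4$. Then statement b.\ of Theorem \ref{main} holds if and only if for every $X\in V_1$ there are $U_1,\dots,U_m$ spanning $V_1$ with $\sum_i[U_i,[U_i,X]]\in[X,V_2]$.
\end{corollary}

In step $2$ the condition is empty, and we recover the theorems of \cite{BC} and \cite{Hak}. The bound $4$ is optimal (Example \ref{step5}). Theorem \ref{brackets} also shows that the unitriangular groups and the complex Carnot groups are flexible, whatever their step.

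We next consider one sub-Finsler distance at a time. For $\lambda\in V_3^*$ let
\[
A_\lambda=\{Y\in V_1:\ \lambda([Y,V_2])=0\}.
\]
We call $(\lambda,X)$ a \emph{definite pair} if $\lambda\ne0$, $X\in A_\lambda$, and $\lambda([Y,[Y,X]])>0$ for all $Y\in V_1\setminus A_\lambda$. A norm is \emph{smooth} if it is differentiable away from $0$.

\begin{thm}\label{single}
Let $G$ be a Carnot group and $N$ a strictly convex norm on $V_1$.
\begin{itemize}
\item[a.] All geodesic rays of $(G,d_N)$ are half-lines if and only if
\[
\lim_{T\to\infty}\big(d_N(e^{-TX},g)-T\big)=0
\]
whenever $N(X)=1$ and $g\in\exp I(X)\cap[G,G]$.
\item[b.] If there is a definite pair, then $(G,d_N)$ does not have the GLP.
\item[c.] Let $N$ be smooth, and let $G$ be metabelian or of step at most $4$. Then $(G,d_N)$ has the GLP if and only if there is no definite pair.
\end{itemize}
\end{thm}

In particular, part c.\ classifies the sub-Riemannian groups with the GLP in these two classes. In contrast with step $2$, smoothness of the norm affects the answer (Example \ref{corner}).

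\medskip

Unlike \cite{BC,Hak}, we do not use Pontryagin's Maximum Principle. To straighten geodesics we shorten a curve and repair its end-point elsewhere, a strategy due to Leonardi and Monti \cite{LM} and applied to infinite geodesics in \cite{HL}. Flexibility is what makes the repair cheap. For the converse we must produce non-linear infinite geodesics without solving any geodesic equation. We obtain them as limits of long minimisers, using a Calder\'on--Zygmund decomposition to choose the position and the scale.

Flexibility is a relative of the pliability of Juillet and Sigalotti \cite{JS}, and of the semigeneration property studied by Le Donne and Moisala \cite{LDM}. As in \cite{LDM}, we work with the wedge and the edge of a semigroup, following the saturation method of Jurdjevic and Kupka \cite{JK}. Our use of harmonic polynomials takes the place of the lemma in \cite[Section 2]{LDM} that treats a single bracket $[Y,[Y,X]]$. The forms $\lambda([Y,[Y,X]])$ come from the Goh and Legendre conditions for abnormal curves \cite{AgSar,JS}. The use of time reversal to handle brackets of even length is an idea from local controllability \cite{Sus}.

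Section 2 introduces the cost functions used throughout. Theorem \ref{brackets} is proved in Section 3, and Theorems \ref{main} and \ref{single} in Section 4. Section 5 gives examples and says what remains open.

\section{Preliminary results on cost functions}

All quotients in this paper are taken by graded ideals contained in $[\g,\g]$, so they have the same first layer as $G$. A geodesic of a quotient lifts to a geodesic of $(G,d_N)$ with the same control. Hence the GLP for $d_N$ passes to quotients.

Fix $X\in V_1\setminus\{0\}$. We have $I=I_1\oplus\dots\oplus I_s$, where $I_1=\R X$ and $I_{k+1}=[V_1,I_k]$. Put
\[
G^k=G/\exp(I_{k+1}\oplus\dots\oplus I_s),\qquad 1\le k\le s.
\]
Then $G^s=G$, the subgroup $\exp I_k$ is central in $G^k$, and $G^{k-1}=G^k/\exp I_k$ for $k\ge2$. In particular $\exp\R X$ is central in $G^1$.

A \emph{cost} for $X$ is a convex, positively $1$-homogeneous function $\phi:V_1\to[0,\infty)$ with $\phi(X)=0$. Given a cost, define
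\[
\rho(g)=\inf\Big\{\int\phi(u)\de t:\ u\text{ steers to }g\Big\},\qquad b(g)=\inf_{T\in\R}\rho(e^{TX}g).
\]
The function $\rho$ is finite and subadditive, satisfies $\rho\circ\delta_r=r\rho$ for $r>0$, and vanishes at $e^{tX}$ for $t\ge0$. Thus $\rho(e^{TX}g)$ decreases to $b(g)$ as $T\to\infty$. The functions $\rho$ and $b$ of a quotient are obtained by taking infima over the fibres.

Two costs matter to us. The first is $\dist(\cdot,\R_{\ge0}X)$. For this cost, $b$ vanishes on $\exp I$ exactly when $X$ is flexible, so flexibility passes to quotients. For the second, let $N$ be a norm with $N(X)=1$, and let $\ell\in V_1^*$ \emph{support} $N$ at $X$, meaning that $\ell\le N$ and $\ell(X)=1$. For the \emph{excess} $\phi=N-\ell$ we have
\begin{equation}\label{excess}
\rho(g)=d_N(1,g)-\ell(\pi g),\qquad b(g)=\lim_{T\to\infty}\big(d_N(e^{-TX},g)-T\big)-\ell(\pi g).
\end{equation}
Every cost is Lipschitz and vanishes on $\R_{\ge0}X$, so it is bounded by a multiple of the first one. Therefore
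\begin{equation}\label{allcosts}
X\text{ flexible}\quad\Longrightarrow\quad b=0\text{ on }\exp I,\text{ for every cost.}
\end{equation}

\begin{proposition}\label{basic}
For every cost the following properties hold.
\begin{itemize}
\item[i.] $b(e^{tX}g)=b(g)$, $b(gh)\le b(g)+\rho(h)$, and $b\circ\delta_r=rb$ for $r>0$. In particular, if $Z\in V_k$ and $\sup_{R>0}b(e^{RZ})<\infty$, then $b(e^Z)=0$.
\item[ii.] If $z$ is central, then $b(zg)\le b(z)+b(g)$.
\item[iii.] If $\mathfrak z\subset V_k$, $k\ge2$, is a central subspace and $b=0$ on $\exp\mathfrak z$, then $b$ is the pull-back of the function $b$ of $G/\exp\mathfrak z$.
\item[iv.] If $W\in V_k$ and $Z=[X,W]$ is central, then $b=0$ on $\exp\R Z$.
\item[v.] The anti-automorphism $g^*=\delta_{-1}(g^{-1})$ satisfies $\rho(g^*)=\rho(g)$.
\end{itemize}
\end{proposition}

\begin{proof}
Part i.\ follows from the properties of $\rho$, and ii.\ from $e^{2TX}zg=(e^{TX}z)(e^{TX}g)$. In the situation of iii., part ii.\ shows that $b$ is constant on the fibres. For iv., the identity $e^{-W}e^{RX}e^W=e^{RX}e^{RZ}$ gives $b(e^{RZ})\le\rho(e^{-W})+\rho(e^W)$ for all $R>0$. So $b(e^Z)=0$ by i., and $W$ may be replaced by any real multiple. Finally, if $u:[0,L]\to V_1$ steers to $g$, then $u(L-\cdot)$ steers to $g^*$.
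\end{proof}

To treat all large times $T$ at once we use an auxiliary group. Let $\tau$ be an indeterminate, and let $\tilde\g$ be the real subalgebra of $\g\otimes\R[\tau]$ generated by $V_1$ and $\tilde X=\tau X$. It is contained in $\bigoplus_{0\le i\le k\le s}\tau^iV_k$, so it is finite-dimensional and nilpotent. It contains $\g$ and $\tau I$. Let $\tilde G\supset G$ be the corresponding simply connected group. For each $T\in\R$, setting $\tau=T$ defines a homomorphism $\tilde G\to G$ which is the identity on $G$.

\begin{proposition}\label{normal}
Let $\beta:G\to[0,\infty)$ be subadditive, with $\beta\circ\delta_r=r\beta$ for $r>0$. If $\beta$ vanishes on $\exp\R X$, then it vanishes on $\exp I$.
\end{proposition}

\begin{proof}
Let $Z\in I_k$. By Chow's theorem, $e^{\tau Z}=g_0e^{t_1\tilde X}g_1\cdots e^{t_m\tilde X}g_m$ in $\tilde G$, for some $g_i\in G$ and $t_i\in\R$. Setting $\tau=T>0$ gives $T^{1/k}\beta(e^Z)\le\sum_i\beta(g_i)$, whence $\beta(e^Z)=0$. Every element of $\exp I$ is a product of such exponentials.
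\end{proof}

Strict convexity will be used mostly in the following form.

\begin{remark}\label{convex}
Let $N$ be strictly convex and let $\ell$ support $N$ at a unit vector $v$. Then $v$ is the only point of the unit ball where $\ell=1$. By compactness, $1-\ell$ has a positive lower bound on the part of the ball outside any neighbourhood of $v$. Consequently, if $N(u_n)\le1$ on $[0,T]$ and $\int_0^T(1-\ell(u_n))\de t\to0$, then $u_n\to v$ in $L^1([0,T])$.
\end{remark}

\section{Control-theoretic approach to flexibility}

\subsection{The conditions $(H_j)$ are sufficient.}

We use two classical results. The first is Bony's strong maximum principle \cite[Section 3]{Bony}. Let $\mathcal L=\sum U_i^2+A$, where $U_i$ and $A$ are smooth vector fields on a connected manifold and the $U_i$ are bracket generating. Then a smooth solution of $\mathcal Lf=0$ that attains its minimum is constant. The second is Krener's theorem \cite[Theorem 8.1]{AgSa}. If a set $\mathcal F$ generates the Lie algebra of a connected Lie group, then the semigroup generated by $\{e^{tU}:t\ge0,\ U\in\mathcal F\}$ has non-empty interior.

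\begin{proposition}\label{sufficient}
If $X$ satisfies $(H_j)$ for all $j\ge0$, then $X$ is flexible.
\end{proposition}

\begin{proof}
Let $S\subset\tilde G$ be the semigroup generated by $G$ and $\{e^{t\tilde X}:t\ge0\}$. Set
\[
\mathfrak w=\{U\in\tilde\g:\ e^{tU}\in\overline S\text{ for all }t\ge0\},\qquad\mathfrak e=\mathfrak w\cap(-\mathfrak w).
\]
By the Trotter formula, $\mathfrak w$ is a closed convex cone. Moreover $\mathfrak e$ is the Lie algebra of the closed subgroup $\overline S\cap\overline S^{-1}$, and $\Ad_g\tilde X\in\mathfrak w$ for all $g\in\exp\mathfrak e$.

We claim that $\tilde W_j:=\ad_{\tilde X}^j(V_1)=\tau^jW_j$ lies in $\mathfrak e$ for every $j$. This is clear for $j=0$. Suppose that $\tilde W_0,\dots,\tilde W_j\subset\mathfrak e$, and let $\mathfrak n_j\subset\mathfrak e$ be the subalgebra they generate. Giving $\tau^iV_k$ the degree $k-i$, we see that $\mathfrak n_j$ is stratified with first layer $\tilde W_0\oplus\dots\oplus\tilde W_j$. Multiply the relation in $(H_i)$ by $\tau^{2i+1}$ and sum over $i\le j$. This gives vectors $U_1,\dots,U_m$ spanning the first layer of $\mathfrak n_j$, and a vector $A$ in its second layer, such that
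\begin{equation}\label{harmonic}
\sum_{i=1}^m[U_i,[U_i,\tilde X]]+[A,\tilde X]=0 .
\end{equation}

Let $\mu\in\tilde\g^*$ be non-negative on $\mathfrak w$. Then $P(g)=\mu(\Ad_g\tilde X)$ is a non-negative polynomial on the Carnot group $\exp\mathfrak n_j$. A left-invariant field $U$ acts on it by $UP(g)=\mu(\Ad_g[U,\tilde X])$. So \eqref{harmonic} gives $\mathcal LP=0$ for $\mathcal L=\sum U_i^2+A$. Since $\mathcal L$ is homogeneous, it also annihilates the homogeneous component of $P$ of highest degree. That component is non-negative, being a limit of rescalings of $P$. If its degree were positive, it would vanish at the neutral element, and hence everywhere by Bony's principle. Thus $P$ is constant, and $\mu([U,\tilde X])=0$ for all $U\in\tilde W_j$. As $\mu$ was arbitrary, the bipolar theorem gives $\tilde W_{j+1}\subset\mathfrak e$. This proves the claim.

The spaces $\tilde W_j$ generate an ideal $\mathfrak n\subset\mathfrak e$ with $\tilde\g=\R\tilde X\oplus\mathfrak n$. Let $x:\tilde G\to\R$ be the homomorphism with kernel $\exp\mathfrak n$ and $x(e^{\tilde X})=1$. Then $\overline S\supset\{x\ge0\}$. By Krener's theorem, $S$ contains a non-empty, relatively compact open set $O$. Fix $a>\sup_Ox$. If $x(h)=a$, then $O^{-1}h$ is an open subset of $\{x>0\}$. It therefore meets $S$, and $h\in OS\subset S$.

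Now let $Z\in I_k$ with $k\ge2$. Since $\tau Z\in\mathfrak n$, we can write
\[
e^{a\tilde X}e^{\tau Z}=g_0e^{t_1\tilde X}g_1\cdots e^{t_p\tilde X}g_p,\qquad g_i\in G,\quad t_i\ge0 .
\]
Setting $\tau=T>0$ we obtain $b(e^{TZ})\le\sum_i\rho(g_i)$ for any cost. So $b(e^Z)=0$ by Proposition \ref{basic}.i. Applying Proposition \ref{basic}.iii successively to $G^s,\dots,G^2$, we see that $b$ is pulled back from $G^1$. There $\exp I$ becomes $\exp\R X$, on which $b$ vanishes.
\end{proof}

\subsection{The condition $(H_0)$ is necessary.}

We start with a formula for the third layer.

\begin{proposition}\label{formula}
Let $G$ have step $3$, let $\lambda\in V_3^*$ and $X\in A_\lambda$. Let $p$ be the orthogonal projection of $V_1$ onto $A_\lambda$, and put
\[
\Psi(y,v)=\tfrac13\lambda\big([y,[y,v+\tfrac12pv]]\big),\qquad\text{so that}\quad\Psi(y,X)=\tfrac12\lambda([y,[y,X]]).
\]
If $u:[0,L]\to V_1$ steers to $e^{TX}e^Z$ with $Z\in V_3$, and $y(t)=\int_0^t(u-pu)$, then
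\begin{equation}\label{third}
\lambda(Z)=\int_0^L\Psi(y,u)\de t .
\end{equation}
\end{proposition}

\begin{proof}
Write the curve as $\exp(\xi_1+\xi_2+\xi_3)$ with $\xi_k\in V_k$. By the Baker--Campbell--Hausdorff formula,
\[
\dot\xi_1=u,\qquad\dot\xi_2=\tfrac12[\xi_1,u],\qquad\dot\xi_3=\tfrac12[\xi_2,u]+\tfrac1{12}[\xi_1,[\xi_1,u]].
\]
Since $\xi_2$ vanishes at both ends, an integration by parts gives $Z=\frac13\int_0^L[\xi_1,[\xi_1,u]]\de t$.

For $a\in A_\lambda$, the form $Q_a(v,v')=\lambda([v,[v',a]])$ is symmetric by the Jacobi identity, and it vanishes if either argument lies in $A_\lambda$. Writing $\xi_1=a+y$ with $a=p\xi_1$, we get
\[
\lambda([\xi_1,[\xi_1,u]])=\lambda([y,[y,u]])-Q_a(y,\dot y).
\]
Since $y(0)=y(L)=0$, we have $-\int Q_a(y,\dot y)\de t=\frac12\int Q_{\dot a}(y,y)\de t$. As $\dot a=pu$, formula \eqref{third} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{brackets}]
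The first assertion is Proposition \ref{sufficient}. For the second, suppose that $(H_0)$ fails. Passing to a quotient, we may assume that $s=3$. Consider
\[
K=\Big\{\sum_i[U_i,[U_i,X]]:\ \text{the $U_i$ span }V_1\Big\}+[X,V_2].
\]
This is the sum of a subspace and a linear image of the open cone of positive definite symmetric tensors. So $K$ is a convex cone, open in its linear span, and by assumption $0\notin K$. Hence some $\lambda\in V_3^*$ is positive on $K$. It follows that $X\in A_\lambda$, and that $Y\mapsto\lambda([Y,[Y,X]])$ is non-negative and not identically zero. In particular there is $Z\in I_3$ with $\lambda(Z)=-1$.

Let $u$ steer to $e^{TX}e^Z$, and put $E=\int\dist(u,\R_{\ge0}X)\de t$. In the notation of Proposition \ref{formula} we have $|y|\le E$. Since $\Psi$ is linear in $v$ and $\Psi(y,X)\ge0$, we also have $\Psi(y,v)\ge-C|y|^2\dist(v,\R_{\ge0}X)$. Thus \eqref{third} gives $CE^3\ge1$, with $C$ independent of $u$ and $T$. So $X$ is not flexible.
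\end{proof}

\section{Proof of the main theorems}

In this section, given a norm $N$, a unit vector $X$ and a supporting functional $\ell$, the functions $\rho$ and $b$ refer to the excess $\phi=N-\ell$. By \eqref{excess} and Proposition \ref{basic}.i, the condition in Theorem \ref{single}.a says exactly that
\begin{equation}\label{vanish}
b=0\text{ on }\exp I(X),\quad\text{for every unit vector }X.
\end{equation}
In particular \eqref{vanish} does not depend on the choice of $\ell$.

\subsection{Geodesic rays of a strictly convex norm.}

\begin{proof}[Proof of Theorem \ref{single}.a]
Assume \eqref{vanish}, and let $\gamma$ be a geodesic ray with control $u$ and $\gamma(0)=1$. We first find a unit vector $X$ such that
\begin{equation}\label{pieces}
\text{for every $T>0$ there are $t_n\to\infty$ with $u(t_n+\cdot)\to X$ in $L^1([0,T])$.}
\end{equation}
A subsequence of the geodesics $t\mapsto\delta_{1/n}\gamma(nt)$ converges on $[0,1]$ to a geodesic $\hat\gamma$. Choose $t_*\in(0,1)$ at which $\pi\hat\gamma$ has a derivative $X$ with $N(X)=1$, and let $\ell$ support $N$ at $X$. Given $\eps>0$, there is $r>0$ such that $\ell\circ\pi\hat\gamma$ increases by more than $(1-\eps)r$ on $[t_*,t_*+r]$. For large $n$ in the subsequence, the mean of the non-negative function $1-\ell(u)$ on $[nt_*,nt_*+nr]$ is then less than $\eps$. So its mean on some subinterval of length $T$ is less than $2\eps$. Now \eqref{pieces} follows from Remark \ref{convex}. By continuity of the end-point map, \eqref{pieces} implies
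\[
h_n:=\gamma(t_n)^{-1}\gamma(t_n+T)\longrightarrow e^{TX}
\]
in $G$ and in all its quotients.

Next we show, by descending induction on $k$, that $\gamma$ projects to a geodesic of $G^k$. Suppose this holds for some $k\ge2$ but fails for $k-1$, and work in $G^k$. Then $d_N(1,\gamma(t)z^{-1})=t-\eps$ for some $t,\eps>0$ and $z\in\exp I_k$. Since $b(z)=0$, there is $T>0$ with $d_N(1,e^{TX}z)<T+\eps/2$. Take $t_n>t$ as in \eqref{pieces}. Because $z$ is central,
\[
\gamma(t_n+T)=\big(\gamma(t)z^{-1}\big)\big(\gamma(t)^{-1}\gamma(t_n)\big)\big(h_nz\big).
\]
For large $n$ this gives $t_n+T\le(t-\eps)+(t_n-t)+T+\eps/2$, a contradiction.

We may therefore work in $G^1$, where $\exp\R X$ is central. There the curve $\gamma(t)e^{tX}$ has control $u+X$. For any $T>0$, and $t_n>T$ as in \eqref{pieces}, we have
\[
\gamma(t_n+T)=\big(\gamma(T)e^{TX}\big)\big(\gamma(T)^{-1}\gamma(t_n)\big)\big(e^{-TX}h_n\big).
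\]
Hence $t_n+T\le\int_0^TN(u+X)\de t+(t_n-T)+o(1)$, that is, $\int_0^TN(u+X)\de t\ge2T$. By strict convexity $u=X$ almost everywhere, so $\gamma$ is a half-line.

Conversely, assume that all geodesic rays are half-lines. Fix $X$, $\ell$ and $g\in G$. A subsequence of geodesics from $g$ to $e^{-nX}$ converges to a ray, which has the form $ge^{-tv}$ with $N(v)=1$. By \eqref{excess}, the function $b+\ell\circ\pi$ decreases with unit speed along this ray. Thus
\[
0\le b(ge^{-tv})=b(g)-t(1-\ell(v)),\qquad t\ge0 .
\]
This forces $\ell(v)=1$, so $v=X$. As $g$ is arbitrary, $b$ is invariant under right multiplication by $\exp\R X$. By Proposition \ref{basic}.i, the function $\beta(h)=\sup_g|b(gh)-b(g)|$ is finite and satisfies the assumptions of Proposition \ref{normal}. Hence $b(h)=b(1)=0$ for $h\in\exp I$.
\end{proof}

\subsection{Infinite geodesics of a strictly convex norm.}

The next proposition is our source of non-linear infinite geodesics.

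\begin{proposition}\label{concentration}
Let $N$ be strictly convex and let $(G,d_N)$ have the GLP. Let $N(X)=1$, and let $z\in[G,G]$ be central. For $n\ge1$ let $u_n:[0,L_n]\to V_1$ be the control of a geodesic $\gamma_n$ from $1$ to $e^{nX}z$. Then, for every neighbourhood $\mathcal U$ of $X$, the measure of $\{t:u_n(t)\notin\mathcal U\}$ tends to $0$.
\end{proposition}

\begin{proof}
Extend $\gamma_n$ to $\R$ by setting $u_n=X$ outside $[0,L_n]$, and put $f_n=1-\ell(u_n)\ge0$. Then
\[
E_n:=\int_\R f_n\de t=L_n-n=\rho(e^{nX}z)
\]
decreases to $b(z)$. For $a\ge0$, the arc $\gamma_n|_{[-a,L_n+a]}$ has length $n+2a+E_n$, and its ends are at distance $d_N(1,e^{(n+2a)X}z)\ge n+2a+b(z)$. By the triangle inequality,
\begin{equation}\label{almost}
|t-t'|-(E_n-b(z))\le d_N(\gamma_n(t),\gamma_n(t'))\le|t-t'|,\qquad t,t'\in\R .
\end{equation}

We claim that $\omega_n:=\sup_t\int_t^{t+1}f_n\to0$. Otherwise $\int_{t_n}^{t_n+1}f_n\ge c>0$ along a subsequence, for suitable $t_n$. By \eqref{almost}, a further subsequence of $\gamma_n(t_n)^{-1}\gamma_n(t_n+\cdot)$ converges to an infinite geodesic, which is a line $e^{tv}$ by the GLP. Then $\int_{t_n}^{t_n+t}f_n\to t(1-\ell(v))$ for every $t>0$. These integrals are at most $E_1$, so $\ell(v)=1$. Taking $t=1$ gives a contradiction.

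By Remark \ref{convex}, it suffices to show that for each $\eta>0$ the measure of $B_n=\{f_n\ge3\eta\}$ tends to $0$. Suppose that $|B_n|\ge2\theta>0$ along a subsequence. The part of $B_n$ outside $[1,L_n-1]$ has measure at most $2\omega_n/(3\eta)$. So for large $n$ we have $|B_n\cap[1,L_n-1]|\ge\theta$ and $\omega_n<\eta$.

Consider the maximal dyadic intervals $J$ of length at most $1$ on which the mean of $f_n$ exceeds $\eta$. They are disjoint and cover $B_n$ up to a null set. None has length $1$, so by maximality the mean of $f_n$ on each of them is at most $2\eta$. Moreover
\[
|J|\le\omega_n/\eta,\qquad\sum_J|J|\le E_1/\eta .
\]
Hence one of them, say $J_n=[t_n,t_n+r_n)$, meets $[1,L_n-1]$ and satisfies
\begin{equation}\label{density}
|B_n\cap J_n|\ge\frac{\theta\eta}{E_1}\,|J_n| .
\end{equation}
Since $r_n\to0$, the curves $t\mapsto\delta_{1/r_n}\big(\gamma_n(t_n)^{-1}\gamma_n(t_n+r_nt)\big)$ are geodesics on intervals that exhaust $\R$. By the GLP, a subsequence converges to a line $e^{tv}$ with $N(v)=1$. The means of $u_n$ on $J_n$ tend to $v$, so $1-\ell(v)\le2\eta$. Remark \ref{convex}, applied with a functional supporting $N$ at $v$, shows that $u_n(t_n+r_n\,\cdot)\to v$ in $L^1([0,1])$. Thus $f_n(t_n+r_n\,\cdot)$ converges in measure on $[0,1]$ to a constant not exceeding $2\eta$. This contradicts \eqref{density}.
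\end{proof}

We now deform the norm so that moving backwards along $X$ becomes cheap.

\begin{proposition}\label{squeeze}
Let $N$ be strictly convex, let $\ell$ support $N$ at the unit vector $X$, and put $D_\eps v=v-(1-\eps)\ell(v)X$. If $(G,d_{N\circ D_\eps})$ has the GLP for every $\eps\in(0,1)$, then the function $b$ of the cost $\phi=N-\ell$ vanishes on $\exp I$.
\end{proposition}

\begin{proof}
The assumption passes to each $G^k$. By Proposition \ref{basic}.iii, it is enough to work in $G^k$, $k\ge2$, and to prove that $b(z)=0$ for $z\in\exp I_k$.

For $0\le\eps<1$ let $\rho_\eps$ be the function $\rho$ of the cost $\phi_\eps=\phi\circ D_\eps$. Since $\phi_0$ vanishes on the whole line $\R X$, Proposition \ref{normal} gives $\rho_0(z)=0$. For each fixed control, $\int\phi_\eps(u)\to\int\phi_0(u)$ as $\eps\to0$. Therefore $\rho_\eps(z)\to0$.

Fix $\eps\in(0,1)$. The norm $N\circ D_\eps$ is strictly convex, it is supported by $\eps\ell$ at its unit vector $X/\eps$, and the corresponding excess is $\phi_\eps$. Let $u_n$ be the control of a geodesic for this norm from $1$ to $e^{nX/\eps}z$. Then
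\[
\int\phi_\eps(u_n)\de t=\rho_\eps(e^{nX/\eps}z)\le\rho_\eps(z).
\]
If $\ell(v)\ge0$, then $v-D_\eps v\in\R_{\ge0}X$, so $\phi(v)\le\phi_\eps(v)$ by subadditivity of $\phi$. By Proposition \ref{concentration}, the measure of $\{\ell(u_n)<0\}$ tends to $0$, and $\phi(u_n)$ is bounded uniformly in $n$. Hence
\[
b(z)\le\liminf_{n\to\infty}\int\phi(u_n)\de t\le\rho_\eps(z).
\]
Letting $\eps\to0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $d$ be a homogeneous distance with associated norm $N$. As observed in \cite{BFS,Hak}, the GLP always requires strict convexity. Indeed, if a functional supports $N$ at two distinct unit vectors $v$ and $v'$, then by \eqref{sandwich} the curve with control $v$ for $t<0$ and $v'$ for $t>0$ is an infinite geodesic of $d$.

Assume a., and let $N$ be strictly convex. By \eqref{allcosts}, condition \eqref{vanish} holds. By Theorem \ref{single}.a, all geodesic rays of $d_N$, and hence of $d$, are half-lines. Applying this to the restrictions of an infinite geodesic to $[-n,\infty)$ gives the GLP.

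Assume b., and let $|X|=1$ and $\ell=\langle X,\cdot\rangle$. The norm $N(v)=|v|+|v-\ell(v)X|$ is strictly convex, as the sum of a strictly convex norm and a seminorm. It is supported by $\ell$ at $X$, and $N-\ell\ge\dist(\cdot,\R_{\ge0}X)$. By b., all the distances $d_{N\circ D_\eps}$ have the GLP. So $X$ is flexible by Proposition \ref{squeeze}.
\end{proof}

For a fixed norm we use Proposition \ref{concentration} through the following criterion.

\begin{proposition}\label{obstruction}
Let $N$ be strictly convex, $N(X)=1$, and let $z\in[G,G]$ be central. Suppose there are constants $k,c,C>0$ and a neighbourhood $\mathcal U$ of $X$ with the following property. For every control $u:[0,L]\to\{N\le1\}$ steering to a point $e^{TX}z$, there is a $C$-Lipschitz function $\sigma\ge0$ with $\sigma(0)=0$ and
\begin{equation}\label{lyapunov}
-1\ge c\int_0^L\sigma^k\de t-C\int_{\{u\notin\mathcal U\}}\sigma^k\de t .
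\end{equation}
Then $(G,d_N)$ does not have the GLP.
\end{proposition}

\begin{proof}
Let $M=\max\sigma$, and let $m$ be the measure of $\{u\notin\mathcal U\}$. The Lipschitz bound gives $c\int\sigma^k\ge c'M^{k+1}$ with $c'=c/((k+1)C)$. Thus
\[
1+c'M^{k+1}\le CmM^k\le Cm(1+M^{k+1}),
\]
so $m\ge\min\{1,c'\}/C$. By Proposition \ref{concentration}, this is incompatible with the GLP.
\end{proof}

\begin{proof}[Proof of Theorem \ref{single}.b]
Let $(\lambda,X)$ be a definite pair. We may assume that $s=3$ and $N(X)=1$. Choose $Z\in V_3$ with $\lambda(Z)=-1$. The form $\Psi(\cdot,v)$ of Proposition \ref{formula} is positive definite on $A_\lambda^\perp$ for $v=X$, hence uniformly so for $v$ in a neighbourhood $\mathcal U$ of $X$. Thus \eqref{third} gives \eqref{lyapunov} with $z=e^Z$, $\sigma=|y|$ and $k=2$.
\end{proof}

\subsection{Smooth norms.}

Let $N$ be smooth and $N(X)=1$. Then $\ell$ is the differential of $N$ at $X$, so $\phi(v+TX)$ decreases to $0$ as $T\to\infty$, for every $v$. We deduce that
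\begin{equation}\label{everywhere}
X\text{ flexible}\quad\Longrightarrow\quad b=0\text{ on }G .
\end{equation}
Indeed, by \eqref{allcosts} and Proposition \ref{basic}.iii we may work in $G^1$. There, if $u:[0,1]\to V_1$ steers to $g$, then $u+TX$ steers to $e^{TX}g$, and $\int\phi(u+TX)\de t\to0$.

\begin{proposition}\label{metabelian}
Let $G$ be metabelian with no definite pair. Let $N$ be smooth and $N(X)=1$. Then $b=0$ on $G$.
\end{proposition}

\begin{proof}
We argue by induction on $\dim G$. If $s\le2$, we apply Proposition \ref{sufficient} and \eqref{everywhere}. Let $s\ge3$. The assumptions pass to quotients. So by Proposition \ref{basic}.iii it suffices to find a non-zero central vector $Z$ in some $V_k$, $k\ge2$, such that $b=0$ on $\exp\R Z$.

Let $A=\{Y\in V_1:[Y,V_2]=0\}$, a proper subspace of $V_1$. Since $G$ is metabelian, the operators $\ad_Y$, $Y\in V_1$, commute on $[\g,\g]$. This has two consequences. First, $A$ commutes with all of $[\g,\g]$. Second, if $Y\in V_1\setminus A$ and $k\ge2$ is maximal with $[Y,V_k]\ne0$, then $[Y,V_k]$ is central. If $X\notin A$, we are therefore done by Proposition \ref{basic}.iv.

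Let $X\in A$. The bilinear map $q(Y,Y')=[Y,[Y',X]]$ on $V_1$ is then symmetric, and it vanishes if either argument lies in $A$. The origin belongs to the convex hull of the compact set
\[
\{q(Y,Y):\ Y\in A^\perp,\ |Y|=1\},
\]
for otherwise a separating functional $\lambda$ would give a definite pair $(\lambda,X)$. So there are $Y_1,\dots,Y_m\in V_1\setminus A$, $m\ge1$, with $\sum_i[Y_i,[Y_i,X]]=0$.

In the metabelian Carnot subgroup generated by $X,Y_1,\dots,Y_m$, the vector $X$ satisfies all the conditions $(H_j)$. Apply Proposition \ref{sufficient} and \eqref{everywhere} to this subgroup, and then use Proposition \ref{basic}.v. For each $R\in\R$ we obtain
\[
\rho(e^{TX}e^{RY_1})\to0\quad\text{and}\quad\rho(e^{-RY_1}e^{TX})=\rho(e^{TX}e^{-RY_1})\to0\qquad\text{as }T\to\infty .
\]
Choose $W\in V_k$, $k\ge2$, such that $Z=[Y_1,W]$ is non-zero and central. Since $[X,W]=0$,
\[
\big(e^{TX}e^{RY_1}\big)\,e^W\,\big(e^{-RY_1}e^{TX}\big)\,e^{-W}=e^{2TX}e^{RZ}.
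\]
Hence $b(e^{RZ})\le\rho(e^W)+\rho(e^{-W})$ for all $R\in\R$. By Proposition \ref{basic}.i, $b=0$ on $\exp\R Z$.
\end{proof}

\begin{proposition}\label{even}
Let the step $s$ be even, and fix any cost for $X$. If $b$ vanishes identically on $G/\exp V_s$, then it vanishes identically on $G$.
\end{proposition}

\begin{proof}
By Proposition \ref{basic}.iii and iv, we may assume that $[X,V_{s-1}]=0$. Since $s$ is even, $(e^{TX}z)^*=e^{TX}z^{-1}$ for $z\in\exp V_s$. So $b(z^{-1})=b(z)$ on $\exp V_s$, and $b$ is subadditive there. It therefore suffices to show that $b(e^{[Y,W]})=0$ for $Y\in V_1$ and $W\in V_{s-1}$.

By assumption, choosing first $T$ and then $T'$ large, we find $z_\pm,z_0\in\exp V_s$ such that $\rho\le1$ at the three points
\[
h_\pm=e^{TX}e^{\pm W}z_\pm,\qquad h_0=e^{T'X}\big(e^Ye^{-TX}e^{-Y}\big)z_0 .
\]
Since $W$ commutes with $X$, we have
\begin{gather*}
h_+h_-=e^{2TX}z_+z_-,\qquad h_0\,e^Ye^{TX}e^{-Y}=e^{T'X}z_0,\\
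h_0\,e^Yh_+e^{-Y}h_-=e^{(T+T')X}z_0z_+z_-e^{[Y,W]} .
\end{gather*}
Put $C=\rho(e^Y)+\rho(e^{-Y})$. These identities give $b(z_+z_-)\le2$, $b(z_0)\le1+C$ and $b(z_0z_+z_-e^{[Y,W]})\le3+C$. Hence $b(e^{[Y,W]})\le6+2C$. The bound does not depend on $W$, so Proposition \ref{basic}.i applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{single}.c]
One implication is part b. Suppose that there is no definite pair. If $G$ is metabelian, then \eqref{vanish} holds by Proposition \ref{metabelian}. If $s=4$, it holds by Proposition \ref{metabelian} for $G/\exp V_4$, followed by Proposition \ref{even}. By part a., all geodesic rays are half-lines, and the GLP follows.
\end{proof}

\section{Examples and final remarks}

\begin{example}[flexible groups of arbitrary step]\label{positive}
The following groups are flexible:
\begin{itemize}
\item[i.] every complex Carnot group, regarded as a real group;
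\item[ii.] the group of real upper unitriangular $n\times n$ matrices, for every $n\ge2$.
\end{itemize}
\end{example}

We check $(H_j)$. In case i.\ the space $W_j$ is complex, and $[iU,[iU,X]]=-[U,[U,X]]$. So we may take a complex basis of $W_j$ together with its multiples by $i$.

In case ii., write $X=\sum a_pE_{p,p+1}$ in terms of elementary matrices. Cut $\{1,\dots,n\}$ between $p$ and $p+1$ whenever $a_p=0$, so that $X$ is block diagonal. If $a_p=0$, then $U=\ad_X^jE_{p,p+1}$ and $[U,X]$ lie in the same off-diagonal block, so they commute. The remaining $E_{p,p+1}$ lie in diagonal blocks. Within such a block, the formula $[X,E_{pq}]=a_{p-1}E_{p-1,q}-a_qE_{p,q+1}$ (with $a_0=a_n=0$) shows by induction on $p$ that $\ad_X$ maps each superdiagonal onto the next. Finally $[E_{pq},[E_{pq},X]]=0$ for $p<q$. Thus $W_j$ is spanned by vectors $U$ with $[U,[U,X]]=0$.

\begin{remark}
By \cite[Section 6]{Hak}, which generalises \cite{BFS}, if $(G,d)$ has the GLP, then every isometric embedding of a Carnot group with a homogeneous distance into $(G,d)$ is a homomorphism followed by a left translation. This now applies to every flexible target with a strictly convex associated norm, in particular to the groups of Example \ref{positive}.
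\end{remark}

\begin{example}[smoothness matters]\label{corner}
Let $\g$ have the basis $X,Y_1,Y_2,T_1,T_2,Z$ and the non-trivial brackets
\[
[Y_1,X]=T_1,\qquad[Y_2,Y_1]=T_2,\qquad[Y_1,T_1]=[Y_2,T_2]=Z .
\]
Then $(G,d_N)$ has the GLP for every smooth strictly convex norm $N$, but not for every strictly convex norm.
\end{example}

For $Y=xX+y_1Y_1+y_2Y_2$ we have $[Y,[Y,X]]=y_1^2Z$. Since $A_\lambda=\R X$ for every $\lambda\ne0$, there is no definite pair, and Theorem \ref{single}.c applies. On the other hand $[X,V_2]=0$, so $(H_0)$ fails at $X$. By the proof of Theorem \ref{main}, the GLP fails for one of the norms $|y|+\sqrt{\eps^2x^2+|y|^2}$.

\begin{example}[step five]\label{step5}
\leavevmode
\begin{itemize}
\item[i.] There is a Carnot group of step $5$ in which $(H_0)$ holds for every non-zero horizontal vector, but no sub-Finsler distance has the GLP.
\item[ii.] There is a flexible Carnot group of step $5$ in which $(H_1)$ fails for some vector.
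\end{itemize}
\end{example}

Since $(H_0)$ excludes definite pairs, part i.\ shows that neither Corollary \ref{explicit} nor Theorem \ref{single}.c extends to step $5$.

Give the coordinates $(x,y_1,y_2,w,z)$ of $\R^5$ the weights $(1,1,1,2,5)$. Put $R=y_2^4-7y_1^2y_2^2+\frac76y_1^4$, so that $\Delta R=-2y_2^2$. The vector fields
\[
X=\partial_x+y_1\partial_w+(w^2+R)\partial_z,\qquad Y_1=\partial_{y_1}-wy_2^2\partial_z,\qquad Y_2=\partial_{y_2}
\]
are homogeneous of degree $-1$. They generate a stratified algebra of complete vector fields, whose group $G$ acts on $\R^5$ from the right. We compute
\[
[Y_1,X]=\partial_w+(\partial_{y_1}R+y_1y_2^2)\partial_z,\quad[Y_2,X]=(\partial_{y_2}R)\partial_z,\quad[Y_2,Y_1]=-2wy_2\partial_z,
\]
and then
\begin{gather*}
[Y_1,[Y_1,X]]+[Y_2,[Y_2,X]]=(\Delta R+2y_2^2)\partial_z=0,\\
[X,[X,Y_1]]=2w\partial_z=-[Y_2,[Y_2,Y_1]],\qquad[X,[X,Y_2]]=[Y_1,[Y_1,Y_2]]=0 .
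\end{gather*}
So $\ad_X^2+\ad_{Y_1}^2+\ad_{Y_2}^2$ vanishes on $V_1$, which gives $(H_0)$ for every vector. Also $[[Y_1,X],w\partial_z]=\partial_z$, so the step is $5$ and $V_5=\R\partial_z$.

Let $F=z+26wy_1^3$ and $\sigma=(w^2+y_1^4+y_2^4)^{1/4}$. Using $7y_1^2y_2^2\le\frac12y_2^4+\frac{49}2y_1^4$, we find
\[
XF=w^2+R+26y_1^4\ge\tfrac12\sigma^4,\qquad|Y_1F|\le79\sigma^4,\qquad Y_2F=0 .
\]
Let $N$ be strictly convex, and let $u$, with $N(u)\le1$, steer to $e^{TX}e^{-\partial_z}$. Along the corresponding trajectory from the origin of $\R^5$, the function $F$ goes from $0$ to $-1$. Moreover $|\frac{d}{dt}\sigma^4|\le C\sigma^3$, so $\sigma$ is uniformly Lipschitz in time. Finally, $\dot F\ge c\sigma^4$ when $u$ is close to $X/N(X)$, and $\dot F\ge-C\sigma^4$ always. Thus \eqref{lyapunov} holds with $k=4$, and the GLP fails. It also fails for norms that are not strictly convex, which proves i.

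For ii., add two coordinates $y_3,y_4$ of weight $1$ and the generators $Y_3=\partial_{y_3}$, $Y_4=\partial_{y_4}$. Replace $R$ by $R+\operatorname{Re}(y_3+iy_4)^4$. The same computation shows that $\ad_X^2+\sum_{i=1}^4\ad_{Y_i}^2$ vanishes on $V_1$. Hence $G/\exp V_5$ is flexible. By Proposition \ref{basic}.iii, $G$ is flexible once we know that $b=0$ on $\exp V_5$ for each non-zero $X'\in V_1$.

The layer $V_4$ contains $y_i\partial_z$ for $i=1,\dots,4$, as one sees from the brackets $[X,w\partial_z]$, $[[Y_1,X],[Y_2,Y_1]]$, $\ad_{Y_3}^3X$ and $\ad_{Y_4}^3X$. So if $X'\notin\R X$, then $[X',V_4]=V_5$, and Proposition \ref{basic}.iv applies. If $X'\in\R X$, we apply Proposition \ref{sufficient} to the subalgebra generated by $X,Y_3,Y_4$. It is metabelian, it satisfies $(H_0)$ at $X'$, and its ideal generated by $X'$ contains $\ad_{Y_3}^4X=24\partial_z$. Thus $G$ is flexible.

However, the elements of $W_1=[X,V_1]$ have the form $U=c\,\partial_w+f(y)\partial_z$, with $c\ne0$ for some of them. They commute with each other, and $[U,[U,X]]=2c^2\partial_z$. So $(H_1)$ fails at $X$.

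\begin{remark}
There is a sub-Riemannian counterpart of Theorem \ref{main}, valid in every step. \emph{All sub-Riemannian distances on $G$ have the GLP if and only if, for one of them, every geodesic ray is a half-line.} The direct implication follows from Proposition \ref{squeeze} and Theorem \ref{single}.a, since $N\circ D_\eps$ is Euclidean when $N$ is. For the converse, the excess of any Euclidean norm in the direction $X$ is comparable to $\dist(v,\R_{\ge0}X)^2/|v|$. So \eqref{vanish} does not depend on the scalar product.
\end{remark}

Two questions are left open for non-metabelian groups of step at least $5$. First, Theorem \ref{main} applies to them, but we have not reduced flexibility to an equivalent condition on brackets. By Example \ref{step5}, neither implication of Theorem \ref{brackets} can be reversed. Second, for a single smooth norm Theorem \ref{single}.a decides whether all rays are half-lines, but we do not know whether the GLP of that one norm already implies this.

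\end{document}
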